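# Ulam's cut and choose game and the semiproperness of Namba forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Ulam's game, Cut repeatedly divides a set in two and Choose keeps one piece. We determine which demands on the number of points left to Choose are equivalent on $\omega_2$. In ZFC, if she can keep two points then she can keep uncountably many. Relative to one measurable cardinal, it is consistent that she can keep one point but not two, and that she can keep $\aleph_1$ points but not $\aleph_2$. The same forcing shows that neither implication in $\mathrm{SCC}^{\rm cof}\Rightarrow\mathrm{SCC}^{\rm split}\Rightarrow\mathrm{SCC}$ reverses. In particular, Todorcevic's Strong Chang's Conjecture does not imply that Namba forcing is semiproper. This answers questions of Holy–Schlicht–Turner–Welch, of Usuba and of Cox, and proves a conjecture of Cox and Sakai.

## 1. Introduction

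### The games

In round $n<\omega$ of the game on a set $X$, Cut plays $A_n\subseteq X$ and Choose picks $Y_n\in\{A_n,X\setminus A_n\}$. The *current set* is $Y_0\cap\dots\cap Y_n$, and the *outcome* is $\bigcap_nY_n$.

A *$\mu$-strategy* is a strategy for Choose under which every current set has at least two elements and every outcome has at least $\mu$ elements. Write $\mathrm{Ch}_\mu(X)$ if there is one. Thus $\mathrm{Ch}_2$ says that Choose wins Ulam's game [12], and $\mathrm{Ch}_1$ says that she wins Galvin's weakening of it. In [6] these games are called $\mathcal U(\kappa,\omega)$ and $\mathcal U(\kappa,{\le}\omega)$.

The following facts are known.

- $\mathrm{Ch}_1(\omega_1)$ is false [6, Theorem 2.10].
- $\mathrm{Ch}_1(X)$ gives an inner model with a measurable cardinal (essentially Silver and Solovay; see [6, Theorem 2.5]).
- $\mathrm{Ch}_{\aleph_2}(\omega_2)$ holds after a measurable cardinal is Lévy collapsed to $\omega_2$ (Laver; see [5]).

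Holy, Schlicht, Turner and Welch ask whether the games for different $\mu$ can be separated [6, Question 8.1 and the following paragraph]. Related work concerns other games. Foreman, Magidor and Zeman [4] separate filter games of different lengths at an inaccessible cardinal. Kellner and Shelah [7] state without proof a separation of "nonempty" from "$I$-positive" for games attached to a fixed normal ideal $I$.

### Strong Chang's Conjectures

Write $N\sqsubseteq N'$ if $N\subseteq N'$ and $N\cap\omega_1=N'\cap\omega_1$. Each principle below is asserted for all large regular $\chi$, all well-orders $\lhd$ of $H(\chi)$, and all countable $N\prec(H(\chi),\in,\lhd)$. The extensions are countable and elementary in the same structure.

- $\mathrm{SCC}$ (Todorcevic [11]): some $N'\sqsupseteq N$ has $N'\cap\omega_2\ne N\cap\omega_2$.
- $\mathrm{SCC}^{\rm split}$: some $N_0,N_1\sqsupseteq N$ have $\subseteq$-incomparable intersections with $\omega_2$.
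- $\mathrm{SCC}^{\rm cof}$: there are $N'\sqsupseteq N$ with $\sup(N'\cap\omega_2)$ arbitrarily large below $\omega_2$.

$\mathrm{SCC}^{\rm cof}$ is equivalent to the semiproperness of Namba forcing (Shelah [9, Ch. XII], with one direction supplied by Doebler; see [2]). Cox and Sakai [3] proved that $\mathrm{SCC}^{\rm split}$ is equivalent to the semiproperness of the Friedman–Krueger poset, and that
$$\mathrm{SCC}^{\rm cof}\Rightarrow\mathrm{SCC}^{\rm split}\Rightarrow\mathrm{SCC}.$$
Cox [1] separated $\mathrm{SCC}^{\rm cof}$ from a still stronger principle.

Usuba [13, Question 3.14(4)] asked whether $\mathrm{SCC}$ implies $\mathrm{SCC}^{\rm cof}$. Cox and Sakai [3, §4] conjectured that even $\mathrm{SCC}^{\rm split}$ does not. Both converses are listed as open in [2, §4.1].

### Results

**Theorem A (ZFC).**

1. For every set $X$ and every finite $n$, $\mathrm{Ch}_2(X)$ implies $\mathrm{Ch}_n(X)$.
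2. $\mathrm{Ch}_2(\omega_2)$ implies $\mathrm{Ch}_{\aleph_1}(\omega_2)$.
3. $\mathrm{Ch}_1(\omega_2)$ implies $\mathrm{SCC}^{\rm split}$.

**Theorem B.** If ZFC with a measurable cardinal is consistent, then each of the following is consistent with ZFC + CH.

- **(I)** $\mathrm{Ch}_{\aleph_1}(\omega_2)$ and $\mathrm{SCC}^{\rm split}$ hold, $\mathrm{SCC}^{\rm cof}$ fails, and $\mathrm{Ch}_{\aleph_2}(X)$ fails for every set $X$.
- **(II)** $\mathrm{Ch}_1(\omega_2)$ holds, and $\mathrm{Ch}_2(X)$ fails for every set $X$.
- **(III)** $\mathrm{SCC}$ holds and $\mathrm{SCC}^{\rm split}$ fails.

So the statements $\mathrm{Ch}_\mu(\omega_2)$ fall into exactly three classes: $\mu=1$, $\;2\le\mu\le\aleph_1$, and $\mu=\aleph_2$. The large cardinal hypothesis is optimal for (I) and (II). Theorem A(1) is a Fubini product argument and may be folklore.

### The method

In Laver's argument, Choose builds a descending sequence in the quotient forcing $j(P)/G$. A lower bound for it gives unboundedly many points in the outcome.

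Our forcing restricts the $\sqsubseteq$-extensions of stationarily many countable models, so such lower bounds cannot always exist. However, Choose can arrange that a lower bound is missing only when her whole sequence is represented in a small ground-model structure $K_\delta$. Reflection inside $K_\delta$ then supplies points, but only below a fixed bound.

The proof that no $\omega$-sequences are added follows Shelah's method of completeness over a stationary set of models [9]. Nonreflecting subsets of $\kappa^+$ are also used to control games on $\kappa$ in [4].

## 2. Results in ZFC

For countable $N\prec H(\chi)$, with $\chi\ge\omega_3$ regular, let
$$\Gamma(N)=\{\alpha<\omega_2: f(\alpha)\in N\text{ for all }f:\omega_2\to\omega_1\text{ in }N\}.$$
For $\alpha<\omega_2$, let $N(\alpha)=\{f(\alpha):f\in N,\ \operatorname{dom}f=\omega_2\}$. This is the Skolem hull of $N\cup\{\alpha\}$, and $N\sqsubseteq N(\alpha)$ holds exactly when $\alpha\in\Gamma(N)$. Also, $\sqsubseteq$-extensions are end-extensions below $\omega_2$ (see [3, §2]). Hence the three principles make the following demands on $N$.

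- $\mathrm{SCC}$: $\Gamma(N)\not\subseteq N$.
- $\mathrm{SCC}^{\rm split}$: there are $\alpha<\beta$ in $\Gamma(N)$ with $\alpha\notin N(\beta)$.
- $\mathrm{SCC}^{\rm cof}$: $\Gamma(N)$ is unbounded in $\omega_2$.

These demands depend only on $N\cap H(\omega_3)$. So each principle is equivalent to its demand holding on a club in $[H(\omega_3)]^\omega$. Indeed, if such a club exists and $\chi$ is large, then every $N\prec H(\chi)$ contains one.

Fix a 1-strategy $\sigma$ on $X$. A *position* $s$ is a finite sequence of rounds played according to $\sigma$, and $X_s$ is its current set.

**Lemma 2.1.** Let $s$ be a position and $f:X\to\omega_2$. One of the following holds.

1. $f$ is constant on $X_{s'}$ for some extension $s'$ of $s$.
2. There are extensions $s^\gamma$ of $s$, for $\gamma<\omega_2$, with the sets $f[X_{s^\gamma}]$ pairwise disjoint.

If $f$ maps into $\omega_1$, then (1) holds.

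*Proof.* Suppose that $f$ maps into $\omega_1$ and (1) fails. Starting from $s$, answer $A\subseteq\omega_1$ as $\sigma$ answers $f^{-1}[A]$. This is a 1-strategy on $\omega_1$, which is impossible.

In general, let $I$ consist of those $A\subseteq\omega_2$ such that no extension $s'$ of $s$ has $f[X_{s'}]\subseteq A$. By the first paragraph, applied at arbitrary positions, $I$ is closed under unions of $\aleph_1$ sets. Clearly $\omega_2\notin I$. If (1) fails, $I$ contains all singletons. Ulam's theorem then gives $\aleph_2$ disjoint $I$-positive sets, which yields (2). ∎

**Lemma 2.2.** Let $X=\omega_2$, let $\chi$ be large, let $\sigma\in N\prec H(\chi)$ with $N$ countable, and let $\alpha\in\omega_2\setminus N$. Some play according to $\sigma$ has an outcome $Y$ such that:

- $Y\subseteq\Gamma(N)\setminus N$;
- no set in $N$ separates two points of $Y$;
- $\alpha\notin N(\beta)$ for all $\beta\in Y$.

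*Proof.* Build a strictly increasing sequence of positions in $N$, treating each $f:\omega_2\to\omega_2$ in $N$ in turn. If possible, make $f$ constant on the current set. The constant value then lies in $N$. Otherwise Lemma 2.1 gives two extensions in $N$ with disjoint $f$-images, and we take one whose image omits $\alpha$.

Every function in $N$ into $\omega_1$ becomes constant. This includes the characteristic function of $\{\gamma\}$ for each $\gamma\in N\cap\omega_2$. Since current sets are never singletons, $\gamma\notin Y$. The three properties follow. ∎

**Proof of Theorem A.**

(3) Every countable $N\prec H(\chi)$ contains a 1-strategy. By Lemma 2.2, $\Gamma(N)\setminus N$ is nonempty. Let $\alpha$ be its least element and apply the lemma again. Any $\beta$ in the outcome satisfies $\alpha<\beta$ and $\alpha\notin N(\beta)$.

(1) Let $\sigma$ be a 2-strategy on $X$. An *$n$-array* assigns a position $a(u)$ to each $u\in X^{<n}$. Call $v\in X^n$ *admissible* if $v(k)\in X_{a(v\restriction k)}$ for all $k<n$. We claim:

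> $(*)$ Given $A\subseteq X^n$, we can extend each $a(u)$ by one round so that either all admissible tuples lie in $A$ or none do.

This is trivial for $n=0$. For $n>0$ and each $u\in X^{n-1}$, let Cut play $\{\gamma:u^\frown\gamma\in A\}$ at $a(u)$. Then apply the induction hypothesis to the set of $u$ for which $\sigma$ picks this set.

Answering by $(*)$ in every round is a $2^n$-strategy on $X^n$. Since $X$ is infinite, $|X^n|=|X|$.

(2) Now let $X=\omega_2$. Lemma 2.1 for the identity gives every position $s$ extensions $s^\gamma$, for $\gamma\in X$, with pairwise disjoint current sets.

Before round $n$, Choose holds an $n$-array $a_n$ and a position $s(u)$ for each $u\in X^n$. Initially $s(\emptyset)$ is empty. When Cut plays $A_n$, she proceeds as follows.

- She lets $s(u^\frown\gamma)$ be $s(u)^\gamma$ followed by a round in which Cut plays $A_n$.
- She enlarges $a_n$ to an $(n+1)$-array by adding empty positions.
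- She obtains $a_{n+1}$ by applying $(*)$ to $\{v\in X^{n+1}:X_{s(v)}\subseteq A_n\}$.
- She picks the side $Y_n$ that includes $X_{s(v)}$ for all admissible $v$.

For each $u\in X^{<\omega}$, the positions $a_n(u)$ form a play whose outcome $R(u)$ has at least two elements. So at least $2^{\aleph_0}$ sequences $x\in X^\omega$ satisfy $x(k)\in R(x\restriction k)$ for all $k$. For each such $x$, the positions $s(x\restriction n)$ form a play whose outcome is a nonempty subset of $\bigcap_nY_n$. Distinct $x$ give disjoint outcomes. ∎

## 3. The forcing

### 3.1 The ground model

Assume the following in $V$.

- $U$ is a normal measure on $\kappa$, with ultrapower $j:V\to M$.
- $\lambda=\kappa^+=2^\kappa$.
- $E\subseteq\lambda$ is a stationary set of ordinals of cofinality $\omega$, and every $\gamma<\lambda$ of uncountable cofinality has a club disjoint from $E$.

Recall that ${}^\kappa M\subseteq M$, that $j[\lambda]$ is cofinal in $j(\lambda)$, and that $j$ is continuous at ordinals of cofinality $\omega$. From now on $H(\lambda)$ is computed in $V$, and $\chi$ is a sufficiently large regular cardinal.

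Fix a bijection $b:\lambda\to H(\lambda)$. By Shelah [10], $2^\kappa=\kappa^+$ implies $\diamondsuit(E)$. Use this to guess restrictions of functions $\lambda^{<\omega}\to\lambda$, and choose a countable cofinal $y_\delta\subseteq\delta$ closed under the $\delta$-th guess. The sets $y_\delta$ form a stationary subset of $[\lambda]^\omega$.

Put $N_\delta=b[y_\delta]$, and discard from $E$ those $\delta$ for which $N_\delta$ is not elementary. Then:

- $N_\delta\prec(H(\lambda),\in,b)$ is countable, and $\sup(N_\delta\cap\lambda)=\delta$;
- $\{N_\delta:\delta\in E\}$ is stationary in $[H(\lambda)]^\omega$.

### 3.2 Matrices and terms

A *matrix* is a partial function $p$ on $[\omega_1,\kappa)\times\lambda$ with ordinal values $p(\beta,\xi)<\beta$, subject to three size restrictions. We call $\beta$ the *row* and $\xi$ the *column* of an entry, and say that $\beta$ is a *row of $p$* if $p$ has an entry in that row. The restrictions are:

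- $p$ has countably many rows;
- row $\beta$ has at most $|\beta|$ entries;
- only countably many entries lie in even columns.

Let $\mathbb C$ be the set of matrices, with larger matrices being stronger. It is closed under unions of countable chains, and each matrix has size less than $\kappa$. Let $p\restriction\zeta$ be the part of $p$ in columns below $\zeta$, and let $\mathbb C_\zeta=\{p\in\mathbb C:p=p\restriction\zeta\}$.

A *term* is a sequence $t=\langle t_\beta:\beta<\kappa\rangle$, where each $t_\beta$ maps a set of fewer than $\kappa$ matrices into $\kappa$. Terms belong to $H(\lambda)$. Write
$$p\vdash t(\beta)=\gamma\quad\text{if }t_\beta(q)=\gamma\text{ for some }q\subseteq p,$$
and say then that $p$ *decides* $t(\beta)$.

For $R\subseteq\mathbb C$, an *$R$-term* is a term in which each $\operatorname{dom}t_\beta$ is a maximal antichain of $R$. It names a function $t^G:\kappa\to\kappa$.

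The *column term* $c_\xi$ is defined as follows. For $\beta\ge\omega_1$, it sends the one-entry matrix $(\beta,\xi)\mapsto\gamma$ to $\gamma$. For $\beta<\omega_1$, it sends $\emptyset$ to $0$.

### 3.3 Conditions

There are three variants, I, II and III, one for each part of Theorem B. By recursion we define a set $S\subseteq E$ and, for $\delta\in S$, what it means for a matrix to be *good at $\delta$*. Along the way we put
$$P_\zeta=\{p\in\mathbb C_\zeta:p\text{ is good at all }\delta\in S\text{ with }\delta\le\zeta\},$$
$$P_\zeta^-=\{p\in\mathbb C_\zeta:p\text{ is good at all }\delta\in S\text{ with }\delta<\zeta\}.$$

At stage $\delta\in E$, put $\delta$ into $S$ if and only if $P_\zeta\in N_\delta$ for all $\zeta\in N_\delta\cap\lambda$. In that case define the following objects.

- $\nu_\delta=N_\delta\cap\omega_1$.
- $x_\delta$ is the set of even ordinals in $N_\delta$.
- $T_\delta$ is the set of $t\in N_\delta$ that are $P_\zeta$-terms for some $\zeta<\delta$.
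- $K_\delta\prec H(\lambda^+)$ has size less than $\kappa$, is closed under $\omega$-sequences, and contains $N_\delta$, $U$, $b$ and $P_\delta^-$. We require that $\mu_\delta=K_\delta\cap\kappa$ be an ordinal.

For a matrix $p$ and a row $\beta$, say that, at $\delta$,

- $\beta$ is *active* if $\{\xi\in x_\delta:(\beta,\xi)\in\operatorname{dom}p\}$ is cofinal in $\delta$;
- $\beta$ is *killed* if $p\vdash t(\beta)=\gamma$ for some $t\in T_\delta$ and $\gamma\in[\nu_\delta,\omega_1)$;
- $\beta$ is *alive* if it is active and not killed.

The matrix $p$ is **good at $\delta$** if it satisfies two clauses.

**Bound clause.** Every row alive at $\delta$ is below $\mu_\delta$.

**Pair clause.** Let $\alpha<\beta$ be alive at $\delta$.

- In variant I, nothing is required.
- In variant II, there are $t\in T_\delta$ and $i<2$ with $p\vdash t(\alpha)=i$ and $p\vdash t(\beta)=1-i$.
- In variant III, there is $t\in T_\delta$ with $p\vdash t(\beta)=\alpha$.

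The forcing is $P=P_\lambda$. Everything below applies to all three variants unless one is named.

Goodness at $\delta$ depends only on $p\restriction\delta$. It is automatic if the columns of $p$ are bounded below $\delta$. We will often use the following immediate fact.

> **Monotonicity.** Suppose that $p\subseteq p'$, that $p$ is good at $\delta$, and that every row alive in $p'$ at $\delta$ is active in $p$ at $\delta$. Then $p'$ is good at $\delta$.

**Lemma 3.1.**

1. If $p\in P$, then $p\restriction\zeta\in P_\zeta$. If $p\restriction\zeta\subseteq q\in P_\zeta$, then $p\cup q\in P$. So $P_\zeta$ is a complete suborder of $P$.
2. A matrix obtained from a condition by adding finitely many entries, or by adding entries in odd columns, is a condition. Consequently $c_\xi\in T_\delta$ whenever $\delta\in S$ and $\xi\in N_\delta\cap\lambda$.
3. If $\delta\in S$, $\delta\le\zeta\le\lambda$ and $\beta\in[\omega_1,\kappa)$, then the conditions in which $\beta$ is active at $\delta$ are dense in $P_\zeta$.

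*Proof.* (1) The first assertion is clear. For $\delta\le\zeta$ we have $(p\cup q)\restriction\delta=q\restriction\delta$. For $\delta>\zeta$, the matrices $p\cup q$ and $p$ have the same active rows, so monotonicity applies.

(2) No row becomes newly active. It follows that $c_\xi$ is a $P_{\xi+1}$-term, and it is definable from $\xi$.

(3) The set $x_\delta$ has countably many limit points. Choose $i<\omega_1$ above $\nu_\varepsilon$ for all those limit points $\varepsilon$ that lie in $S$. Write $i$ in every empty cell of $\{\beta\}\times x_\delta$. If $\beta$ becomes newly active at some $\varepsilon$, then $\varepsilon$ is one of these limit points and some new entry lies in a column $\xi\in x_\varepsilon$. So $c_\xi$ kills $\beta$ at $\varepsilon$. Apply monotonicity. ∎

### 3.4 The embedding

For $r\in j(\mathbb C)$, all the notions above are interpreted in $M$, using the image of the construction under $j$. Call a row *new* if it is at least $\kappa$. Define the matrix $\pi(r)\in\mathbb C$ by
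$$\pi(r)(\beta,\xi)=r(\beta,j(\xi))\qquad(\beta<\kappa),$$
wherever the right side is defined. For $p\in\mathbb C$ we have $j(p)=j[p]$. Hence $j(p)\subseteq r$ if and only if $p\subseteq\pi(r)$.

**Lemma 3.2.** Let $r\in j(\mathbb C)$.

1. For $\delta\in S$, $r$ is good at $j(\delta)$ if and only if $\pi(r)$ is good at $\delta$ and no new row is alive in $r$ at $j(\delta)$.
2. If $\pi(r)\subseteq p\in\mathbb C$, then $j(p)\cup r\in j(\mathbb C)$ and $\pi(j(p)\cup r)=p$. If $r$ is good at $\varepsilon\in j(S)\setminus j[S]$, then so is $j(p)\cup r$.
3. Let $R$ be any $P_\zeta$ or $P_\zeta^-$, and let $r\in j(R)$. Then $\pi(r)\in R$, and $j(p)\cup r\in j(R)$ whenever $\pi(r)\subseteq p\in R$.
4. $P$ is $\kappa$-c.c.

*Proof.* (1) The data at $j(\delta)$ are $j[x_\delta]$, $j[T_\delta]$, $\nu_\delta$ and $\mu_\delta$. For $\beta<\kappa$ we have $j(t)_\beta=j[t_\beta]$. So $r\vdash j(t)(\beta)=\gamma$ if and only if $\pi(r)\vdash t(\beta)=\gamma$. Likewise, $\beta$ is active in $r$ at $j(\delta)$ if and only if it is active in $\pi(r)$ at $\delta$. The bound clause excludes alive new rows, since $\mu_\delta<\kappa$.

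(2) The first assertion is immediate. Since $\operatorname{cf}\varepsilon=\omega$ and $\varepsilon\notin j[\lambda]$, the set $j[\lambda]\cap\varepsilon$ is bounded in $\varepsilon$. So adding $j(p)$ activates no row at $\varepsilon$.

(3) This follows from (1) and (2), because $j(p)$ has no entries in new rows.

(4) Let $A$ be a maximal antichain and let $r\in j(P)$. Take $p\in P$ extending both $\pi(r)$ and some $a\in A$. Then $j(p)\cup r$ extends $r$ and $j(a)$. So $j[A]$ is a maximal antichain, and $j(A)=j[A]$. Thus $|A|<\kappa$. ∎

The next lemma produces points below the bound $\mu_\delta$.

**Lemma 3.3 (bounded reflection).** Let $\delta\in S$. Suppose that $\rho:\kappa\to\mathbb C_\delta$ and $B\in U$ belong to $K_\delta$, and that $r=j(\rho)(\kappa)$ belongs to $j(P_\delta^-)$. If $\pi(r)\subseteq p\in P_\delta^-$, then there is $\beta\in B\cap\mu_\delta$ with
$$p\cup\rho(\beta)\in P_\delta^-.$$
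Moreover, all rows of $\rho(\beta)$ are below $\mu_\delta$.

*Proof.* The matrix $p_0=\pi(r)$ consists of the entries that belong to $\rho(\beta)$ for $U$-almost all $\beta$. So $p_0\in K_\delta$. Consider the statement

> $\Phi(\mu)$: for every $p\in P_\delta^-$ including $p_0$, there is $\beta\in B\cap\mu$ with $p\cup\rho(\beta)\in P_\delta^-$.

By Lemma 3.2(3) and Łoś's theorem, $\Phi(\kappa)$ holds.

Let $r'\in j(P_\delta^-)$ include $j(p_0)$. Applying $\Phi(\kappa)$ to $\pi(r')$ gives $\beta\in B$ with $q=\pi(r')\cup\rho(\beta)\in P_\delta^-$. By Lemma 3.2(3),
$$r'\cup j(\rho)(\beta)=r'\cup j(q)\in j(P_\delta^-).$$
So in $M$, the statement $\Phi$ with its parameters moved by $j$ holds of $\kappa<j(\kappa)$. By elementarity, $\Phi(\mu)$ holds for some $\mu<\kappa$. The least such $\mu$ lies in $K_\delta$, so $\Phi(\mu_\delta)$ holds.

Finally, if $\beta<\mu_\delta$ then $\rho(\beta)\in K_\delta$, so its countably many rows lie in $K_\delta$. ∎

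### 3.5 Countable unions

From now on, elementary submodels of $H(\chi)$ are assumed to contain the construction, its image under $j$, and $j\restriction H(\lambda)$.

**Lemma 3.4.** Work in $V$ or in a generic extension with no new $\omega$-sequences from $V$. Let $N\prec H(\chi)$ be countable, and let $p_0\subseteq p_1\subseteq\cdots$ belong to $P\cap N$. Suppose that for all $\varepsilon\in S\cap N$ and $\beta\in N\cap[\omega_1,\kappa)$, row $\beta$ is active at $\varepsilon$ in some $p_n$. Then $p=\bigcup_np_n$ is good at every $\varepsilon\in S$ other than $\sup(N\cap\lambda)$.

The same holds with $j(P),j(S),j(\kappa),j(\lambda)$ in place of $P,S,\kappa,\lambda$.

*Proof.* All rows of $p$, and all its entries in even columns, belong to $N$. If $\varepsilon\in N$, then each row alive in $p$ at $\varepsilon$ is alive in all sufficiently late $p_n$. So $p$ is good at $\varepsilon$.

Suppose that $\varepsilon\notin N$, that $\varepsilon\neq\sup(N\cap\lambda)$, and that some row is active at $\varepsilon$. Then $\varepsilon$ is a limit point of $N\cap\lambda$. The least ordinal $\gamma\in N$ above $\varepsilon$ is below $\lambda$ and has uncountable cofinality. So $N$ contains a club in $\gamma$ disjoint from $S$. This club contains $\sup(N\cap\gamma)=\varepsilon$, a contradiction.

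The proof for $j(P)$ is identical. ∎

**Lemma 3.5.** In $V$, let $N\prec H(\chi)$ be countable, with $N\cap H(\lambda)=N_\delta$ for some $\delta\in E$. Then $\delta\in S$. If $p_0\subseteq p_1\subseteq\cdots$ belong to $P\cap N$ and meet every dense open set in $N$, then $\bigcup_np_n\in P$.

*Proof.* For $\zeta\in N\cap\lambda$ we have $P_\zeta\in N\cap H(\lambda)$. So $\delta\in S$.

By Lemmas 3.1(3) and 3.4, only goodness at $\delta$ needs checking. All rows lie in $N_\delta\cap\kappa\subseteq\mu_\delta$, which gives the bound clause.

Each $f:\kappa\to\kappa$ in $N$ is named by the term in $T_\delta$ given by $t_\xi(\emptyset)=f(\xi)$. For rows $\alpha<\beta$, the pair clause is witnessed by the characteristic function of $\{\beta\}$ in variant II, and by the constant function $\alpha$ in variant III. ∎

There are stationarily many such $N$. Hence $P$ adds no $\omega$-sequences from $V$.

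For $\delta\in S$, call $p\in P$ *$\delta$-complete* if, for every row $\alpha$ of $p$, this row is active at $\delta$ and $p$ decides $t(\alpha)$ for all $t\in T_\delta$. The $\delta$-complete conditions are dense: apply Lemma 3.5 to a model that has $\delta$ and a given condition as elements.

## 4. What fails in the extension

Let $G$ be $P$-generic and let $W=V[G]$. By distributivity, any countably many members of $G$ have a common extension in $G$. By the chain condition, every function $\kappa\to\kappa$ in $W$ is $t^G$ for a $P$-term $t$. Such a $t$ is a $P_\zeta$-term for all large $\zeta<\lambda$.

For $i<\omega_1$ put $e_i=c_i^G$. A condition fills only countably many cells in even columns. So by Lemma 3.1(2) and genericity,
$$\{e_i(\beta):i<\omega_1\}=\beta\qquad\text{for }\omega_1\le\beta<\kappa.\tag{4.1}$$
Thus $W$ satisfies $\kappa=\omega_2$ and CH.

For $\delta\in S$, define
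$$N_\delta[G]=\bigcup_{\zeta\in N_\delta\cap\lambda}N_\delta[G\cap P_\zeta].$$
This union is increasing. Since $P_\zeta\in N_\delta$, its $\zeta$-th member is elementary in $H(\lambda)[G\cap P_\zeta]$. So $N_\delta[G]$ is closed under compositions, preimages and the other absolute constructions used below. Its functions $\kappa\to\kappa$ are exactly the members of
$$\mathcal F_\delta=\{t^G:t\in T_\delta\}.$$
Put
$$\Gamma_\delta=\{\alpha<\kappa:f(\alpha)\notin[\nu_\delta,\omega_1)\text{ for all }f\in\mathcal F_\delta\}.$$

**Lemma 4.1.** Let $\delta\in S$.

1. $\Gamma_\delta\subseteq\mu_\delta$.
2. In variant II, each $\gamma\in\Gamma_\delta$ is separated from every other $\alpha<\kappa$ by a set in $N_\delta[G]$.
3. In variant III, if $\alpha<\beta$ are in $\Gamma_\delta$, then $\alpha=f(\beta)$ for some $f\in\mathcal F_\delta$.

*Proof.* The identity belongs to $\mathcal F_\delta$, so the countable members of $\Gamma_\delta$ belong to $N_\delta$. All cases involving such a member are trivial.

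By Lemma 3.1(3), any two uncountable members of $\Gamma_\delta$ are active at $\delta$ in a single $p\in G$. They are not killed there. The bound and pair clauses now give (1), (3), and the case $\alpha\in\Gamma_\delta$ of (2).

For the remaining case of (2), take $f\in\mathcal F_\delta$ with $f(\alpha)\in[\nu_\delta,\omega_1)$. If $f(\gamma)\ge\omega_1$, use $f^{-1}[\omega_1]$. Otherwise $i=f(\gamma)<\nu_\delta$, and we use $f^{-1}[\{i\}]$. ∎

**Proposition 4.2.** In $W$, both $\mathrm{SCC}^{\rm cof}$ and $\mathrm{Ch}_{\aleph_2}(\omega_2)$ fail. In variant II, $\mathrm{Ch}_2(\omega_2)$ fails. In variant III, $\mathrm{SCC}^{\rm split}$ fails.

*Proof.* The condition built in Lemma 3.5 is generic over the model used there. So, by density, every $z\in H(\chi)^W$ belongs to a countable $N\prec H(\chi)^W$ such that
$$N\cap\omega_1=\nu_\delta\quad\text{and}\quad N\cap{}^\kappa\kappa=\mathcal F_\delta$$
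for some $\delta\in S$. For this $N$ we have $\Gamma(N)=\Gamma_\delta$.

Take $z$ to be a putative club witnessing the principle, or a putative strategy. Lemmas 4.1 and 2.2 then give a contradiction in each case. ∎

## 5. What holds in the extension

Work in $W$.

### 5.1 Sequences in the quotient

For $\zeta\le\lambda$, let $Q_\zeta=\{r\in j(P_\zeta):\pi(r)\in G\}$, and let $Q=Q_\lambda$.

Suppose that $\mathcal D\in V$ is dense in $j(P_\zeta)$ and $r\in Q_\zeta$. By Lemma 3.2(3), the set $\{\pi(r'):r\subseteq r'\in\mathcal D\}$ is dense among the extensions of $\pi(r)$ in $P_\zeta$. Hence
$$r\text{ has an extension in }\mathcal D\cap Q_\zeta.\tag{5.1}$$
As usual, forcing with $Q$ over $W$ gives a $j(P)$-generic filter including $j[G]$. So it extends $j$ to an elementary embedding $\hat j$ with domain $W$.

Fix a well-order $\lhd$ of $H(\chi)^W$. Let $\mathfrak H$ be $(H(\chi)^W,\in,\lhd)$ with constants for $G$ and for the ground-model objects listed in §3.5. Let $N\prec\mathfrak H$ be countable, and put
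$$\delta=\sup(N\cap\lambda),\qquad\nu=N\cap\omega_1,\qquad\Theta=N\cap j(\kappa).$$
Note that $\sup(N\cap j(\lambda))=j(\delta)$.

An *$N$-sequence* is a chain $r_0\subseteq r_1\subseteq\cdots$ in $Q\cap N$, with union $r$, satisfying the following.

- **(a)** For every $P$-term $t\in N$ and every $\theta\in\Theta$, some $r_n$ decides $j(t)(\theta)$.
- **(b)** For every $\theta\in\Theta\setminus\omega_1$ and every $\varepsilon\in N\cap j(S)$, row $\theta$ is active at $\varepsilon$ in some $r_n$.
- **(c)** For every $\theta\in\Theta\setminus\kappa$ and every $i<\nu$, we have $i\le r(\theta,j(\xi))<\omega_1$ for all sufficiently large odd $\xi<\delta$.

In (c), $\xi$ is not required to belong to $N$.

**Lemma 5.1.** From any enumeration $\langle z_n:n<\omega\rangle$ of $N$ one can construct an $N$-sequence, with $r_{n+1}$ depending only on $z_0,\dots,z_n$.

*Proof.* Start with $r_0=\emptyset$ and $\zeta_0=0$. Suppose that $r_n\in Q_{\zeta_n}$. Consider the finitely many instances of (a) and (b) whose parameters are among $z_0,\dots,z_n$. Let $\zeta_{n+1}\in(\zeta_n,\lambda)$ be least such that:

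- it exceeds every ordinal below $\lambda$ among $z_0,\dots,z_n$;
- every term in these instances is a $P_{\zeta_{n+1}}$-term;
- every $\varepsilon$ in these instances is below $j(\zeta_{n+1})$.

Let $i_n$ be the largest countable ordinal among $0,z_0,\dots,z_n$. For every new row $\theta$ of $r_n$ and every odd $\xi\in[\zeta_n,\zeta_{n+1})$, write $i_n$ in the empty cell $(\theta,j(\xi))$.

This adds at most $\kappa$ entries, all in new rows. So the result belongs to $M$ and is a matrix there. By Lemma 3.1(2), it lies in $Q_{\zeta_{n+1}}$.

By (5.1) and Lemma 3.1(3), it has an extension in $Q_{\zeta_{n+1}}$ meeting the finitely many instances. Let $r_{n+1}$ be the $\lhd$-least one. Then $r_{n+1},\zeta_{n+1}\in N$.

Clauses (a) and (b) hold by construction. By (a) for $c_0$, every $\theta\in\Theta\setminus\kappa$ eventually becomes a row. The $i_n$ are nondecreasing with supremum $\nu$, and $\sup_n\zeta_n=\delta$. This gives (c). ∎

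### 5.2 Points

Fix an $N$-sequence. It belongs to $V$, and hence to $M$. By Lemma 3.4,
$$r\in j(\mathbb C_\delta)\text{ is good at every }\varepsilon\in j(S)\text{ other than }j(\delta).\tag{5.2}$$
Also, $\pi(r)=\bigcup_n\pi(r_n)$ is included in a member of $G$.

For $f:\kappa\to\kappa$ in $N$, choose a $P$-term $t\in N$ with $t^G=f$. Define $f^*:\Theta\to\Theta$ by
$$f^*(\theta)=\theta'\iff r_n\vdash j(t)(\theta)=\theta'\text{ for some }n.$$
In that case $r_n$ forces in $Q$ that $\hat j(f)(\theta)=\theta'$. So $f^*$ does not depend on $t$, and:

> **(E)** Any finitely many values $f^*(\theta)$ are the values $\hat j(f)(\theta)$ for a single generic embedding $\hat j$.

For $A\subseteq\kappa$ in $N$, define $A^*\subseteq\Theta$ using its characteristic function. Put
$$D=\{A\in N\cap\mathcal P(\kappa):\kappa\in A^*\}.$$
By (E), $D$ is an ultrafilter on $N\cap\mathcal P(\kappa)$ consisting of unbounded sets.

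Let $B=\bigcap(U\cap N)$. Since no $\omega$-sequences were added, $B\in U$. Choose functions $\rho_n\in N\cap H(\lambda)$ with $j(\rho_n)(\kappa)=r_n$. Put $\rho(\beta)=\bigcup_n\rho_n(\beta)$ for $\beta\in B$, and $\rho(\beta)=\emptyset$ otherwise. Then $\rho\in V$, $\rho:\kappa\to\mathbb C_\delta$, and $j(\rho)(\kappa)=r$.

For $\theta\in\Theta$ and $\beta\in B$, let $\theta_\beta=F(\beta)$, where $F\in N\cap V$ satisfies $j(F)(\kappa)=\theta$. This does not depend on the choice of $F$. The following hold for every $\beta\in B$.

- **(R1)** The map $\theta\mapsto\theta_\beta$ is strictly increasing, fixes $N\cap\kappa$ pointwise, and sends $\kappa$ to $\beta$.
- **(R2)** Every row of $\rho(\beta)$ is $\theta_\beta$ for some $\theta\in\Theta\setminus\omega_1$.
- **(R3)** If $t\in N$ is a $P$-term and $(t^G)^*(\theta)=\theta'$, then $\rho(\beta)\vdash t(\theta_\beta)=\theta'_\beta$.

Indeed, these follow from countably many statements about members of $\Theta$ and individual $r_n$. By Łoś's theorem, each of these statements reflects on a set in $U\cap N$. For (R2), use that $r_n$ has countably many rows.

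Call $\beta\in B$ a *point* if $\rho(\beta)$ is included in a member of $G$. For a point $\beta$, (R3) gives $f(\beta)=(f^*(\kappa))_\beta$ for all $f:\kappa\to\kappa$ in $N$. Together with (R1), this shows:
$$\text{every point belongs to }\textstyle\bigcap D\text{ and to }\Gamma(N)\setminus N.\tag{5.3}$$

### 5.3 The main lemma

**Lemma 5.2.**

- In variant I, there are uncountably many points.
- In variant II, $\bigcap D\ne\emptyset$.
- In variant III, $\Gamma(N)\not\subseteq N$.

*Proof.* **Case 1: $\delta\notin S$, or $\nu>\nu_\delta$, or $N_\delta\not\subseteq N$.**

We find a matrix $r^+\supseteq r$ that satisfies (5.2), has $\pi(r^+)=\pi(r)$, and, if $\delta\in S$, has no new row alive at $j(\delta)$.

If $\delta\notin S$, take $r^+=r$.

If $\delta\in S$ and $\nu>\nu_\delta$, again take $r^+=r$. The odd ordinals of $N_\delta$ are cofinal in $\delta$. By (c) with $i=\nu_\delta$, every new row is killed at $j(\delta)$ by a column term.

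Otherwise $\delta\in S$ and $N_\delta\not\subseteq N$. Since $b\in N$, some ordinal of $N_\delta$ is outside $N$. Hence some even $\xi\in N_\delta$ is outside $N$. Then $j(\xi)\notin N$, so column $j(\xi)$ of $r$ is empty. Write $\nu_\delta$ in this column in every new row of $r$. This kills all those rows at $j(\delta)$, and it activates no row anywhere. Let $r^+$ be the result.

By Lemma 3.2(1) and (2), $j(p)\cup r^+\in j(P)$ for every $p\in P$ including $\pi(r)$. So for $U$-almost all $\beta$, some condition includes $p\cup\rho(\beta)$. By genericity, the points are unbounded in $\kappa$. All three conclusions follow, using (5.3).

**Case 2: $\delta\in S$, $N_\delta\subseteq N$ and $\nu=\nu_\delta$.**

Now $N_\delta[G]\subseteq N$. We establish four facts.

**Fact 1.** $N\cap\kappa\subseteq\Gamma_\delta$, and $\rho,B\in K_\delta$.

The inclusion holds because $\mathcal F_\delta\subseteq N$ and $N\cap\omega_1=\nu_\delta$. By Lemma 4.1(1), it follows that $N\cap\kappa\subseteq K_\delta$.

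Since $N_\delta\cap\lambda$ is cofinal in $N\cap\lambda$, every ordinal in $N\cap\lambda$ has the form $g(\gamma)$ with $g\in N_\delta$ and $\gamma\in N\cap\kappa$. Thus $N\cap\lambda\subseteq K_\delta$. Applying $b$ gives $N\cap H(\lambda)\subseteq K_\delta$. Closure under $\omega$-sequences now gives $\rho,B\in K_\delta$.

**Fact 2.** Every $g:\kappa\to\kappa$ in $N$ equals $g_\gamma$ for some sequence $\langle g_\xi:\xi<\kappa\rangle\in N_\delta[G]$ of functions $\kappa\to\kappa$ and some $\gamma\in N\cap\kappa$.

Write $g=t^G$ with $t\in N$. Choose $\zeta\in N_\delta$ so large that $t$ is a $P_\zeta$-term in $b[\zeta]$. The model $N_\delta$ contains a $\kappa$-enumeration of all such terms, and $t$ has an index in $N$. Interpret this enumeration by $G\cap P_\zeta$.

**Fact 3.** If $\theta'<\theta$ belong to $\Theta$ and $\theta\ge\omega_1$, then $e_i^*(\theta)=\theta'$ for some $i<\nu$. For such $i$, we have $c_i\in T_\delta$.

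Let $F,F'\in N\cap V$ represent $\theta,\theta'$. Let $h(\beta)$ be the least $i<\omega_1$ with $e_i(F(\beta))=F'(\beta)$, or $0$ if there is none. By (E) and (4.1), $i=h^*(\kappa)$ belongs to $N\cap\omega_1$ and is as required.

**Fact 4.** Let $\pi(r)\subseteq p\in P$ and $\gamma<\mu_\delta$. There is $\beta\in B\cap[\gamma,\mu_\delta)$ such that
$$q=(p\restriction\delta)\cup\rho(\beta)$$
belongs to $P_\delta^-$ and satisfies the bound clause at $\delta$. If $q$ also satisfies the pair clause at $\delta$, then $p\cup q$ is a condition forcing that $\beta$ is a point.

By (5.2) and Fact 1, Lemma 3.3 applies to $p\restriction\delta$ and $B\setminus\gamma$. The rows of $\rho(\beta)$ are below $\mu_\delta$, so $q$ inherits the bound clause from $p$. If the pair clause holds, then $q\in P_\delta$, and Lemma 3.1(1) applies.

*Variant I.* There is no pair clause. By Fact 4 and genericity, the points are cofinal in $\mu_\delta$. This ordinal has uncountable cofinality, so we are done.

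*Variants II and III.* Suppose that the conclusion fails. By (5.3), there are no points. Choose a $\delta$-complete $p\in G$ that includes $\pi(r)$ and forces that there are no points. Let $\beta$ and $q$ be given by Fact 4. We obtain a contradiction by verifying the pair clause for $q$ at $\delta$.

By (a) for $c_0$, every $\theta\in\Theta\cap[\omega_1,\kappa)$ is a row of $\pi(r)$. So by (R2), each row of $q$ is either a row of $p$ or has the form $\theta_\beta$ with $\theta\in\Theta\setminus\kappa$.

*Variant II.* For $\alpha<\kappa$ and $\theta\in\Theta$, write $\alpha\equiv\theta$ if
$$\alpha\in A\iff\theta\in A^*\qquad\text{for all }A\subseteq\kappa\text{ in }N_\delta[G].$$
By (E), $\alpha\equiv\theta$ implies $f(\alpha)\equiv f^*(\theta)$ for all $f\in\mathcal F_\delta$.

We claim that $\alpha\equiv\theta$ is impossible when $\theta\ge\kappa$. By Fact 3, it suffices to consider $\theta=\kappa$. So suppose that $\alpha\equiv\kappa$, and let $A\in N\cap\mathcal P(\kappa)$.

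Write the characteristic function of $A$ as $g_\gamma$, as in Fact 2. Choose $i<\nu$ with $e_i^*(\kappa)=\gamma$. Then $e_i(\alpha)\equiv\gamma$. Since $\gamma<\kappa$, this says that no set in $N_\delta[G]$ separates $e_i(\alpha)$ from $\gamma$. By Fact 1 and Lemma 4.1(2), $e_i(\alpha)=\gamma$.

The set $A'=\{\xi<\kappa:g_{e_i(\xi)}(\xi)=1\}$ belongs to $N_\delta[G]$. Using (E) in the last step,
$$\alpha\in A\iff\alpha\in A'\iff\kappa\in(A')^*\iff\kappa\in A^*.$$
Thus $\alpha\in\bigcap D$, contrary to our assumption. This proves the claim.

Now take two distinct rows alive in $q$ at $\delta$. There are three possibilities.

- *Both are rows of $p$.* By $\delta$-completeness, both are alive in $p$. So $p\restriction\delta$ supplies a witness.
- *One is a row $\alpha$ of $p$, and the other is $\theta_\beta$ with $\theta\ge\kappa$.* By the claim, some $t\in T_\delta$ has $t^G(\alpha)=0$ and $(t^G)^*(\theta)=1$. Since $p\in G$ is $\delta$-complete, $p\restriction\delta\vdash t(\alpha)=0$. By (R3), $\rho(\beta)\vdash t(\theta_\beta)=1$.
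- *They are $\theta'_\beta<\theta_\beta$ with $\kappa\le\theta'<\theta$.* Choose $i<\nu$ with $e_i^*(\theta)=\theta'$. Define $A\in N_\delta[G]$ by recursion: $\xi\in A$ if and only if $\xi\ge\omega_1$ and $e_i(\xi)\notin A$. By (E), $A^*$ contains exactly one of $\theta$ and $\theta'$. Now (R3) supplies a witness.

*Variant III.* We first show that $\Gamma_\delta\subseteq\Gamma(N)$. Let $\alpha\in\Gamma_\delta$. If $\alpha\le\gamma$ for some $\gamma\in N\cap\kappa$, then Fact 1 and Lemma 4.1(3) give $\alpha\in N\cap\kappa\subseteq\Gamma(N)$.

Otherwise, let $g:\kappa\to\omega_1$ belong to $N$, and write $g=g_\gamma$ as in Fact 2. By Lemma 4.1(3), $\gamma=f(\alpha)$ for some $f\in\mathcal F_\delta$. The function $h(\xi)=g_{f(\xi)}(\xi)$ belongs to $\mathcal F_\delta$, and $h(\alpha)=g(\alpha)<\omega_1$. So $g(\alpha)<\nu$. Thus $\alpha\in\Gamma(N)$.

We assumed that $\Gamma(N)\subseteq N$, so $\Gamma_\delta\subseteq N$. If a row of $p$ is alive in $q$ at $\delta$, then it belongs to $\Gamma_\delta$, because $p\in G$ is $\delta$-complete. Hence every row alive in $q$ at $\delta$ has the form $\theta_\beta$ with $\theta\in\Theta\setminus\omega_1$. Fact 3, (R1) and (R3) now give the pair clause. ∎

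**Proposition 5.3.** In variant I, $W$ satisfies $\mathrm{Ch}_{\aleph_1}(\omega_2)$. In variant II, it satisfies $\mathrm{Ch}_1(\omega_2)$. In variant III, it satisfies $\mathrm{SCC}$.

*Proof.* In variant III, Lemmas 5.1 and 5.2 give $\Gamma(N)\not\subseteq N$ for every countable $N\prec\mathfrak H$. These models form a club, so $\mathrm{SCC}$ holds.

In variants I and II, Choose builds during the play an enumeration of the Skolem hull $N$ of Cut's moves in $\mathfrak H$. She starts it with $\kappa$. In round $n$ she appends two items:

- the $\lhd$-least $P$-term $t_n$ for the characteristic function of $A_n$;
- an element of the hull of $\{A_0,\dots,A_n\}$, chosen by a fixed bookkeeping of Skolem terms so that all of $N$ is eventually listed.

She runs the construction of Lemma 5.1 on the list so far. The resulting condition decides $j(t_n)(\kappa)$. She picks $A_n$ if the value is $1$, and its complement otherwise.

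At the end she has built an $N$-sequence, and all her choices belong to $D$. So every current set is unbounded, and the outcome includes $\bigcap D$. Lemma 5.2 and (5.3) finish the proof. ∎

## 6. Proof of Theorem B

Start with the canonical inner model $L[U]$ for a measurable cardinal $\kappa$. Force with Jensen's poset for adding a $\square_\kappa$-sequence. It adds no $\kappa$-sequences, so $\kappa$ stays measurable and $2^\kappa=\kappa^+$. The square sequence gives a nonreflecting stationary set $E$ as in §3.1. Take this model as $V$, and form $W$ using the appropriate variant.

Propositions 4.2 and 5.3, with Theorem A(3), give all assertions of Theorem B about $\omega_2$. It remains to show that in $W$, $\mathrm{Ch}_\mu(X)$ implies $\mathrm{Ch}_\mu(\omega_2)$ for every set $X$ and every $\mu\ge1$. We use two known results.

1. Let $\sigma\in W$ be a 1-strategy on a regular uncountable cardinal $X$. After $\mathcal P(X)^W$ is collapsed to be countable, let Cut play all its members against $\sigma$. The chosen sets form a $W$-ultrafilter with well-founded ultrapower [6, proof of Theorem 2.5].
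2. In a set-generic extension of $L[U]$, the core model is $L[U]$, and every elementary embedding of it into a transitive class is an iterated ultrapower map [14, Theorems 7.4.8 and 7.4.11].

Let $\sigma\in W$ be a $\mu$-strategy on $X$. Since $\mathrm{Ch}_\mu$ passes to larger sets, we may assume that $X$ is a regular uncountable cardinal. Let $k$ be the ultrapower embedding from (1).

By (2), the ordinal represented by the identity has the form $k(f)(a)$, where $f\in L[U]$ maps some $\kappa^n$ into $X$. So $\operatorname{ran}f$ is one of the chosen sets. Hence some finite position according to $\sigma$ has a current set of size at most $\kappa=\omega_2$ in $W$. This position belongs to $W$. Playing $\sigma$ from it is a $\mu$-strategy on its current set, so $\mathrm{Ch}_\mu(\omega_2)$ holds. ∎

We leave open whether ZFC proves that $\mathrm{Ch}_2(X)$ implies $\mathrm{Ch}_{\aleph_0}(X)$ for sets $X$ larger than $\omega_2$.
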